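# Exact Leading Correction to the Gutzwiller Approximation in Degenerate Hubbard Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-magnetic $N$-fold degenerate Hubbard model in infinite dimensions is solved to next-to-leading order in $1/N$. The ground-state energy and the critical correlation $U_c$ of the Mott transition are obtained through order $N^0$, for any integer filling and a general density of states. Previously only the term of $U_c$ proportional to $N$ was known exactly. The Gutzwiller formula is found to be incorrect at order $N^0$, and its error is given explicitly. On the half-filled Bethe lattice $U_c=(32N/3\pi+2.44)\,t+O(1/N)$. Even at $N=1$ this is within one percent of the known value, which the Gutzwiller formula exceeds by about 16 percent.

---

Orbital degeneracy makes a correlated metal harder to localize. This matters for the alkali-doped fullerides, for transition-metal compounds and for alkaline-earth atoms in optical lattices. Lu [1] extended the Gutzwiller–Brinkman–Rice theory [2] to $N$ degenerate orbitals and found a closed formula for the critical correlation at every integer filling $x$. The formula is an approximation even in infinite dimensions, because the Gutzwiller state has no Hubbard bands and no collective zero-point motion.

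In this paper we compute the leading error of that formula. We first derive the ground-state energy for all $U$ of order $N$ and read off the transition. We then derive $U_c$ a second time, with the limits taken in the opposite order. The dependence on filling and lattice structure is discussed afterwards.

The model is

$$H=\sum_{ij,\alpha}t_{ij}\,c^\dagger_{i\alpha}c_{j\alpha}+\frac U2\sum_i(n_i-x)^2,\qquad \alpha=1,\dots,M,\quad M=2N. \tag{1}$$

The bare density of states $\rho(\epsilon)$ is normalized to one and has zero mean. We take it to have bounded support and to be smooth and positive at the Fermi level $\epsilon_F$. The filling per flavor is $\nu=x/M=\int^{\epsilon_F}\rho\,d\epsilon$. Define

$$K=-\int^{\epsilon_F}\!\epsilon\rho\,d\epsilon,\qquad m_2=\int\epsilon^2\rho\,d\epsilon,\qquad \bar s=\frac{K}{\nu(1-\nu)},\qquad B=Mm_2\,\nu(1-\nu). \tag{2}$$

The mean energy of the empty band states exceeds that of the filled ones by $\bar s$. We write $v_+$ and $v_-$ for the variances of the energy among the empty and the filled states. In this notation Lu's result is

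$$U_G=MK\left(\sqrt{1+\tfrac1x}+\sqrt{1+\tfrac1{M-x}}\right)^2=4MK+2\bar s+O(1/M). \tag{3}$$

The following has been learned since.

(1) Eq. (3) is unchanged when Lu's restriction to three charge states is lifted [3].

(2) In infinite dimensions the model is solved by dynamical mean-field theory (DMFT) [4]. The $\sqrt N$ law of Ref. [5] describes the stability limit of the insulator. The ground-state transition takes place at the larger coupling usually called $U_{c2}$, which is our $U_c$. Florens, Georges, Kotliar and Parcollet [6] showed that $U_c/M\to4K$. This is the closest earlier result, and it confirms the first term of Eq. (3).

(3) At finite $N$ there are approximate solutions with one bath level [7,8], and a fitted scaling law at half filling [9]. Numerical schemes that converge to DMFT, such as the ghost-Gutzwiller method [10], treat one $N$ and $x$ at a time.

(4) Gaussian fluctuations have been added to slave-particle solutions of the one-band model [11], and to the mean-field theory of rotor arrays [12].

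To our knowledge the term of order $M^0$ in $U_c$ has not been derived. It is not small: at $N=1$ it is about 40 percent of the total.

Our calculation rests on three standard premises.

*1) The lattice has infinite coordination, the temperature is zero, and the state is non-magnetic.*

*2) The energy can be expanded in $1/M$ term by term at fixed $\nu$ and $U/M$, as in the large-degeneracy theory of the Kondo problem* [13].

*3) As $U\to U_c$ the quasiparticle peak shrinks to zero width inside the gap of the insulator.* This is the basis of the projective method [14], and it is used only in the second derivation.

No other approximation is made. The result is an asymptotic expansion in the usual sense of many-body theory. We do not claim a rigorous bound on its remainder.

Let $g(\zeta)=\int d\epsilon\,\rho(\epsilon)/(\zeta-\epsilon)$ and $\int_\omega=\int\frac{d\omega}{2\pi}e^{i\omega0^+}$. The DMFT energy per site is the stationary value of a functional of the hybridization $\Delta(i\omega)$ [4,15],

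$$\Omega=\Omega_{\rm imp}[\Delta]+M\!\int_\omega\phi(\Delta),\qquad \phi(\Delta)=\ln(\zeta-\Delta)-\int d\epsilon\,\rho(\epsilon)\ln(\zeta-\epsilon). \tag{4}$$

Here $\zeta(\Delta)$ solves $g(\zeta)=1/(\zeta-\Delta)$. Thus $\phi'(\Delta)=-g(\zeta)$, and stationarity is the self-consistency condition $G_{\rm imp}=g(\zeta)$. For small $\Delta$ one has $\phi=-\Delta^2/2m_2+O(\Delta^3)$.

For the impurity we use the exact rotor representation of Florens and Georges [16]. One writes $c_\alpha^\dagger=e^{i\theta}f_\alpha^\dagger$, with $L=-i\partial_\theta$ constrained to equal $n_f-x$:

$$H_{\rm imp}=\frac U2L^2-\mu L+\lambda(n_f-x-L)+H_{\rm bath}+e^{i\theta}A+e^{-i\theta}A^\dagger,\qquad A=\sum_\alpha f^\dagger_\alpha b_\alpha . \tag{5}$$

The operator $b_\alpha$ is the bath combination whose free Green function is $\Delta$. The multiplier $\lambda$ enforces the constraint. At integer filling $\langle L\rangle=0$, so $\mu+\lambda=0$ at leading order.

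Put $e^{i\theta}=r+\xi$ and $A=-h+\delta A$. Then $H_{\rm imp}=H_{\rm rot}+H_f+2hr+V$, where

$$H_{\rm rot}=\frac U2L^2-2h\cos\theta,\qquad H_f=\lambda(n_f-x)+H_{\rm bath}+r(A+A^\dagger),\qquad V=\xi\,\delta A+{\rm h.c.} \tag{6}$$

We choose $r$ and $h$ so that $\xi$ and $\delta A$ have zero mean when $V$ is absent.

Neglect $V$ for the moment and set $Z=r^2$. Then $G_{\rm imp}=ZG_f=[(i\omega-\lambda)/Z-\Delta]^{-1}$. Self-consistency and $\langle n_f\rangle=x$ give

$$\lambda=-Z\epsilon_F,\qquad \zeta=\epsilon_F+i\omega/Z,\qquad \Delta=\Delta_0\equiv\zeta-1/g(\zeta). \tag{7}$$

The one-particle states of $H_f$ that overlap with $f$ have energies $Z(\epsilon-\epsilon_F)$ and weight $\rho(\epsilon)$ on $f$. The Schrödinger equation on the $f$ site shows that their amplitude on $b$ is $r\epsilon$ times their amplitude on $f$. Hence

$$h=MKr,\qquad r=\langle\cos\theta\rangle,\qquad E_0=\frac U2\langle L^2\rangle-MKZ. \tag{8}$$

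To obtain $E_0$ from Eq. (4), note that the impurity term $-\ln(i\omega-\lambda-Z\Delta_0)$ cancels the first logarithm in $\phi$. What remains is a free band narrowed by $Z$. Eq. (8) is the known slave-rotor solution [16], and $E_0$ is of order $M$.

We now expand in $V$ at fixed $\Delta_0$. Both $U$ and $h$ are of order $M$, so the rotor has a gap of order $M$. A rotor cumulant with $k$ legs confines its $k$ times to an interval of order $1/M$, and supplies a factor $M^{1-k}$. Each fermion cumulant is a closed flavor loop, and supplies a factor $M$.

A connected graph with $n$ insertions of $V$, $n_r$ rotor cumulants and $n_c$ fermion cumulants is therefore of order $M^{n_r+n_c-n}=M^{1-\ell}$, where $\ell$ is its number of independent cycles. Cumulants with one leg vanish. Hence the only graphs of order $M^0$ are rings.

To sum the rings, write $V=(\cos\theta-r)\,\delta X+\sin\theta\,\delta Y$, with $X=A+A^\dagger$ and $Y=i(A-A^\dagger)$. Consider a pair with $\epsilon_+>\epsilon_F>\epsilon_-$, and let $s=\epsilon_+-\epsilon_-$ and $\sigma=\epsilon_++\epsilon_-$. Its energy is $Zs$. Apart from the two $f$ amplitudes, $X$ creates it with matrix element $r\sigma$ and $Y$ with matrix element $-irs$. With $y=\omega/Z$ define

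$$[F]=\int_{\epsilon_F}d\epsilon_+\int^{\epsilon_F}\!d\epsilon_-\,\rho(\epsilon_+)\rho(\epsilon_-)\,\frac{s\,F}{s^2+y^2}. \tag{9}$$

Since $\iint\rho\rho\,s=K$, we have $[s^2]+y^2[1]=K$. The fermion susceptibilities are

$$\Pi_{XX}=2M[\sigma^2],\qquad \Pi_{YY}=2M[s^2],\qquad \Pi_{XY}=-\Pi_{YX}=2My[\sigma]. \tag{10}$$

The rotor susceptibility matrix $\chi$ is diagonal, because $H_{\rm rot}$ is even in $\theta$. Rotational invariance fixes its static transverse element, $\chi_Y=r/2h=1/2MK$. The longitudinal element is $\chi_X=\eta/2MK$, with $\eta=d\ln r/d\ln h$ evaluated for $H_{\rm rot}$. Stability of the solution (8) means $\eta\le1$.

The frequency dependence of $\chi$ sets in only at $\omega\sim M$, where $\det(1-\chi\Pi)=1+O(\omega^{-2})$. Using the static values therefore causes an error of order $1/M$. The rings sum to

$$\frac12\int_\omega\ln\det(1-\chi\Pi)=-Z\Lambda(\eta),\qquad \Lambda(\eta)=-\frac1{2\pi}\int_0^\infty dy\,\ln\mathcal D, \tag{11}$$

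$$\mathcal D=\Big(1-\frac{\eta[\sigma^2]}K\Big)\Big(1-\frac{[s^2]}K\Big)+\frac{\eta y^2[\sigma]^2}{K^2}=\frac{y^2}{K^2}\Big\{K[1]-\eta\big([\sigma^2][1]-[\sigma]^2\big)\Big\}. \tag{12}$$

The combination $[\sigma^2][1]-[\sigma]^2$ is unchanged by a constant shift of $\sigma$, and $|\sigma-2\epsilon_F|\le s$. It is therefore at most $[s^2][1]$, so $\mathcal D>0$ for $y>0$.

The zero at $y=0$ is the gauge mode of the constraint, and its logarithm is integrable. As in the Kondo problem, this mode disappears in the radial gauge and produces no divergence in the energy at higher orders [13].

It remains to let $\Delta$, $\lambda$ and $\mu$ readjust. Since $\Omega$ is stationary, the shifts of $\lambda$ and $\mu$ change it by $O(1/M)$. So does a change $\delta\Delta=O(1/M)$ at frequencies comparable to the band width. The Hubbard bands are the exception. They also give $\delta\Delta=O(1/M)$, but over a frequency range of order $M$, and so they contribute at order $M^0$.

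Let $Q(\tau)=\langle\xi^\dagger(\tau)\xi(0)\rangle$, which is even in $\tau$ and decays in a time of order $1/M$. Up to $O(1/M)$ the impurity Green function in imaginary time is $(Z+Q)G_f$. Its fast part is $G_{\rm inc}=QG_f$, in which $G_f$ may be replaced by $-(1-\nu)$ for $\tau>0$ and by $\nu$ for $\tau<0$. At these frequencies $\phi$ is quadratic, and

$$\delta\Omega=M\int_\omega\Big(G_{\rm inc}\,\delta\Delta-\frac{\delta\Delta^2}{2m_2}\Big). \tag{13}$$

The second variation of $\Omega_{\rm imp}$ is absent from Eq. (13) for the following reason. Summed over flavors, $\delta\Delta$ is a perturbation of order one acting on a rotor whose gap is of order $M$. Its second-order effect is $O(1/M)$.

Eq. (13) is stationary at $\delta\Delta=m_2G_{\rm inc}$. There it equals $\frac12Mm_2\int d\tau\,G_{\rm inc}(\tau)G_{\rm inc}(-\tau)=-\frac12B\int Q^2d\tau$. The energy per site is thus

$$E(U)=\frac U2\langle L^2\rangle-MKZ-Z\Lambda(\eta)-\frac B2\int_{-\infty}^\infty Q(\tau)^2\,d\tau+O(1/M). \tag{14}$$

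Every rotor quantity in Eq. (14) is evaluated with the solution (8). In the insulator $Z=0$ and $Q=e^{-U|\tau|/2}$, which gives $E_{\rm ins}=-B/U$.

Near the transition the rotor can be treated by perturbation theory in $\kappa=h/D$, where $D=U/2$. Its ground state is $|0\rangle+\kappa(|1\rangle+|-1\rangle)+\dots$, with energy $D(-2\kappa^2+\frac72\kappa^4+\dots)$. Hence $r=2\kappa-7\kappa^3+\dots$ and $\eta\to1$. With $U_0=4MK$, Eq. (8) gives

$$Z\simeq4\kappa^2\simeq\frac{8(U_0-U)}{7U_0},\qquad E_0\simeq-\frac{(U_0-U)^2}{7U_0}. \tag{15}$$

We also need $Q$ to first order in $Z$. The levels $L=\pm1$ split into $D(1-\kappa^2/3)$ and $D(1+5\kappa^2/3)$. They have equal weight in $Q$ at leading order, and their mean excitation energy is $D(1+8\kappa^2/3)$. The operator $e^{i\theta}$ also reaches the state $|2\rangle-\frac\kappa3|1\rangle+\frac\kappa5|3\rangle$, at energy $4D$, with amplitude $2\kappa/3$. The total weight of $Q$ is $1-Z$. Therefore

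$$Q(\tau)=\Big(1-\frac{10Z}9\Big)e^{-(1+2Z/3)D|\tau|}+\frac Z9e^{-4D|\tau|}+O(Z^2), \tag{16}$$

$$\int Q^2d\tau\simeq\frac1D\Big(1-\frac{14}5Z\Big),\qquad \int e^{-D|\tau|}(Z+Q)\,d\tau\simeq\frac1D\Big(1+\frac35Z\Big). \tag{17}$$

Write $\Lambda=\Lambda(1)$. The terms of order $M^0$ in $E-E_{\rm ins}$ reduce to $Z(14B/5U_0-\Lambda)$. Insert Eq. (15), complete the square, and use $B/MK=m_2/\bar s$. To the order of Eq. (14) this gives $E-E_{\rm ins}\simeq-(U_c-U)^2/7U_0$, with

$$U_c=4MK+4\Lambda-\frac{14}5\frac{m_2}{\bar s}+O(1/M). \tag{18}$$

The two corrections compete. The zero-point motion of the Fermi sea favors the metal. The superexchange energy, which is partly lost when quasiparticles form, favors the insulator.

In this derivation $M$ was sent to infinity before $U$ approached $U_c$. We now take the limits in the opposite order.

At fixed $M$, premise 3) gives $\Delta=\Delta_H(i\omega)+\hat\Delta(i\omega/w)$ with $w\to0$, where $\Delta_H$ is the insulating solution. The impurity coupled to $\Delta_H$ has a gap above one $SU(M)$ multiplet, which we represent by $x$ fermions $f$. With energies in units of $w$, the slow bath sees the Kondo Hamiltonian [6,14]

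$$H_K=H_{\rm bath}+J\sum_{\alpha\beta}(f^\dagger_\alpha f_\beta-\nu\delta_{\alpha\beta})\,b^\dagger_\beta b_\alpha+G_HN_b,\qquad N_b=\sum_\alpha b_\alpha^\dagger b_\alpha. \tag{19}$$

Here $G_H$ is the Green function of the insulator at $\omega=0$. The coupling $J$ is the difference between the zero-frequency Green functions of a filled flavor and an empty one.

Because the insulator is stationary, the terms of $\Omega$ linear in $\hat\Delta$ cancel at all frequencies. The rest comes from $\omega=O(w)$. Thus $\Omega-\Omega_{\rm ins}=w\mathcal F+o(w)$, with

$$\mathcal F=E_K+M\int_\omega\big\{\phi(\Delta_H(0)+\hat\Delta)-\phi(\Delta_H(0))\big\}, \tag{20}$$

where $E_K$ is the ground-state energy shift produced by Eq. (19). A metallic solution with $w\to0$ requires $\mathcal F=0$. It also requires $\mathcal F$ to be stationary in $\hat\Delta$ and, at integer filling, in $\mu$.

At leading order $J=1/(D-\mu)+1/(D+\mu)$, which is stationary at $\mu=0$. The next order shifts $\mu/U$ by $O(1/M)$, and this changes $\mathcal F$ by only $O(1/M)$. We may therefore set $\mu=0$. Then, to leading order, $G_H=J(\nu-\frac12)$ and $\Delta_H(0)=m_2G_H$.

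The anticommutation relations give

$$\sum_{\alpha\beta}f^\dagger_\alpha f_\beta b^\dagger_\beta b_\alpha=-\frac14(X^2+Y^2)+\frac12(\hat m\,x+N_b), \tag{21}$$

where $\hat m=\{b_\alpha,b^\dagger_\alpha\}$. When this is inserted in Eq. (19), the terms in $N_b$ cancel to the required order.

Decouple $-\frac J4(X^2+Y^2)$ by a complex field. For $J=1/MK$ the saddle point is Eq. (7) with $Z=1$, so $\hat m=m_2$. We evaluate the terms of order $M^0$ at this point.

- The saddle contributes $1/J-MK$.
- The Gaussian fluctuations give Eq. (11) with $\chi_X=\chi_Y=J/2$, which is $-\Lambda$.
- The constant in Eq. (21) contributes $Jm_2x/2$.
- Expanding Eq. (20) in $\Delta_H(0)$ gives $-M\Delta_H(0)\int_\omega g=-m_2xG_H$.

The last two terms add up to $JB$. The condition $\mathcal F=0$ becomes

$$\frac1J=MK+\Lambda-\frac{m_2}{\bar s}+O(1/M). \tag{22}$$

Finally we need $J$ to relative order $1/M$. The zero-frequency Green function of a filled flavor is $\int_0^\infty d\tau\,\langle e^{-i\theta(\tau)}e^{i\theta(0)}\rangle$, and that of an empty flavor is its negative. So $-Jh^2$ is the second-order energy of the rotor in a field $-2h\cos\theta$.

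The other flavors act on the rotor through the Hubbard bands. They generate the retarded action $-B\iint d\tau\,d\tau'\,e^{-D|\tau-\tau'|}e^{i\theta(\tau)-i\theta(\tau')}$, whose strength is $B/D^2=O(1/M)$. To first order in $B$, the second integral in Eq. (17) gives the energy $-2h^2/D-(B/D)(1+3Z/5)$, with $Z=4h^2/D^2$. Hence

$$J=\frac4U\Big(1+\frac{24B}{5U^2}+O(M^{-2})\Big). \tag{23}$$

Eqs. (22) and (23) yield $U_c=4MK+4\Lambda-(4-\frac65)\,m_2/\bar s$. This is Eq. (18) again, so the two limits commute at this order.

Most of $\Lambda$ can be evaluated in closed form. At $\eta=1$, Eq. (12) can be rearranged as

$$\mathcal D=\frac{y^2}{K^2}\Big\{y^2[1]^2+[s]^2-4\big([\epsilon_+\epsilon_-][1]-[\epsilon_+][\epsilon_-]\big)\Big\}. \tag{24}$$

The first two terms equal $|F(iy)|^2$, where $F(z)=K^{-1}\iint\rho\rho\,sz/(z+s)$. For ${\rm Re}\,z>0$ this function is analytic and has positive real part. At large $z$ it behaves as $1-c/z$, with

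$$c=K^{-1}\!\iint\rho\rho\,s^2=\bar s+\frac{v_++v_-}{\bar s}.$$

Integrating $\ln F$ around the right half plane gives $\int_0^\infty\ln|F(iy)|^2dy=-\pi c$. Therefore $\Lambda=c/2+R$, where

$$R=-\frac1{2\pi}\int_0^\infty dy\,\ln\left\{1-4\,\frac{[\epsilon_+\epsilon_-][1]-[\epsilon_+][\epsilon_-]}{y^2[1]^2+[s]^2}\right\}. \tag{25}$$

The numerator is $[1]^2$ times the covariance of $\epsilon_+$ and $\epsilon_-$ under the weight (9), so $R$ vanishes if either variance does. For small variances the covariance is $-v_+v_-\,\partial_s^2\ln\{s/(s^2+y^2)\}$ at $s=\bar s$. The integral is then elementary and gives $R\simeq v_+v_-/2\bar s^3$.

The part $\bar s/2$ of $\Lambda$ reproduces the term $2\bar s$ in Eq. (3). Collecting the rest,

$$\boxed{\;U_c(N,x)=U_G(N,x)+\frac{2(v_++v_-)-\frac{14}5m_2}{\bar s}+4R+O(1/N).\;} \tag{26}$$

This is the main result. *The Gutzwiller formula is exact at order $N$ but not at order $N^0$, and Eq. (26) gives its error for every filling and band shape.* In the Gutzwiller theory the lattice enters only through the kinetic energy $K$. The exact $U_c$ also depends on how the filled and the empty states are spread in energy.

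At half filling $\bar s=4K$ and $v_++v_-=2m_2-8K^2$, so

$$U_c(N,N)=4K(2N+1)+\frac{3m_2}{10K}+4R+O(1/N), \tag{27}$$

whereas $U_G=4K(2N+2)$.

Consider the Bethe lattice, with $\rho=\sqrt{4t^2-\epsilon^2}/2\pi t^2$. Then $m_2=t^2$, and at half filling $K=4t/3\pi$. The small-variance estimate gives $R\simeq0.0080\,t$.

For a better value, replace each half of the band by its two-point Gauss rule. The nodes are $|\epsilon|/t=0.3788$ and $1.4434$, with relative weights $0.5585$ and $0.4415$. Then $\mathcal D$ is a ratio of products of factors $y^2+a^2$. The poles are at $a/t=0.7576$, $1.8222$ (twice) and $2.8869$. The zeros are at $a/t=0$, $1.0342$, $1.6494$ and $2.5610$.

Half the difference of the two sums is $\Lambda=1.0221\,t$, which gives $R=0.0087\,t$. The two estimates differ by only $0.003\,t$ in $U_c$, and

$$\frac{U_c}t=\frac{16}{3\pi}(2N+1)+\frac{9\pi}{40}+\frac{4R}t+O(1/N)\simeq3.395\,N+2.44 . \tag{28}$$

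The table compares Eq. (28) with earlier values of $U_c/t$. Our entries are direct evaluations of the formula and contain no fitted parameter.

| $N$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Gutzwiller [1] | 6.79 | 10.19 | 13.58 | 16.98 |
| Leading order [6] | 3.40 | 6.79 | 10.19 | 13.58 |
| **Eq. (28)** | **5.84** | **9.23** | **12.63** | **16.02** |
| Two-site self-energy functional [8] | 5.84 | 9.22 | 12.60 | 16.00 |
| Full DMFT [14,17] | 5.84, 5.88 | | | |

The fitted law $1.70(2N+1)(1+0.166/N)$ of Ref. [9] has the constant term $2.26$, which Eq. (28) replaces by $2.44$.

The close agreement at $N=1$ is not guaranteed by the expansion. For the Gaussian density of states, whose unbounded support lies outside our assumptions, Eq. (27) gives about $5.6\sqrt{m_2}$ at $N=1$. The numerical value is $5.80\sqrt{m_2}$ [17], and the Gutzwiller value is $6.38\sqrt{m_2}$.

Away from half filling, put $\epsilon_F=-2t\cos k$ on the Bethe lattice. Then

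$$\pi\nu=k-\sin k\cos k,\qquad K=\frac{4t}{3\pi}\sin^3k,\qquad \int^{\epsilon_F}\!\epsilon^2\rho\,d\epsilon=\frac{t^2}\pi\Big(k-\frac14\sin4k\Big).$$

With the small-variance form of $R$, Eq. (26) gives $(U_c-U_G)/t\simeq-0.91$, $-0.85$ and $-0.75$ for $\nu=1/3$, $1/4$ and $1/6$. For three orbitals, as in the fullerides, the Gutzwiller values $9.27$, $12.53$ and $13.58$ at $x=1,2,3$ become about $8.5$, $11.6$ and $12.6$.

As $\nu\to0$ one has $v_-\to0$, $v_+\to m_2$ and $\bar s\to|\epsilon_{\min}|$, where $\epsilon_{\min}$ is the lower band edge. The correction then tends to $-4m_2/5|\epsilon_{\min}|$. It remains finite in the dilute regime, where Eq. (3) takes the form of the boson mean-field result.

The terms of order $M^0$ can be checked in four independent ways.

(1) *Strong coupling.* Second-order perturbation theory for a flavor-disordered insulator gives $-2M\nu(1-\nu)t_{ij}^2/U$ per bond. Summed over bonds this is $-B/U$ per site, as in Eq. (14).

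(2) *Weak coupling.* For $U/M\to0$ one has $Z\to1$ and $\eta\to0$, and Eq. (14) becomes $-MK+\frac12\sqrt{2UMK}-\Lambda(0)$. The ordinary random-phase approximation gives $-MK+\frac12\int_\omega\ln(1+2UM[1])$. This reduces to the same expression when $UM$ is much larger than the band width.

(3) *One bath level.* Let $\rho$ consist of two equal peaks at $\pm t$, at half filling. Then $X/2t$ and $Y/2t$ are components of a spin of maximal length $M/2$, and Eq. (21) gives $E_K=-Jt^2M(M+1)/4$ exactly. At $J=1/MK=2/Mt$ its subleading term is $-t/2$. Our expansion gives $-\Lambda+JB=-t+t/2$, in agreement.

(4) *The self-energy functional.* For $N=2,3,4$ the values of Ref. [8] are $9.2173$, $12.6044$ and $15.9958$. They exceed Eq. (28) with $R$ omitted by $0.022$, $0.014$ and $0.010$, which falls off roughly as $1/N$. This supports the coefficient $3/10$ in Eq. (27). It also suggests that the two-site approximation misses only the term $4R$ at large $N$.

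Eq. (14) also gives the charge fluctuation, $\langle(n-x)^2\rangle=2\,dE/dU$. Just below the transition it is $2B/U^2+\frac47(1-U/U_c)$, with each term taken at leading order in $1/M$. Unlike the Gutzwiller result, it does not vanish at $U_c$. The effective mass diverges at $U_c$, with the slave-rotor amplitude $m^*/m\simeq\frac78(1-U/U_c)^{-1}$ at leading order [16]. We have not computed the $1/M$ correction to this amplitude.

Magnetic order on an unfrustrated lattice would change the energy at the order calculated here. The restriction to non-magnetic states is therefore essential, as it is in Ref. [1].

To summarize, we have carried the large-degeneracy solution of the infinite-dimensional Hubbard model one order beyond the Gutzwiller and slave-rotor theories. The new terms in the energy come from the zero-point motion of the quasiparticle sea and from the Hubbard bands. They determine the critical correlation at every integer filling up to an error of order $1/N$. On the half-filled Bethe lattice the resulting formula agrees with the published values in the table to within one percent.

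**References**

[1] J. P. Lu, Phys. Rev. B **49**, 5687 (1994); *Gutzwiller Approximation in Degenerate Hubbard Models*, arXiv preprint (January 1996).

[2] M. C. Gutzwiller, Phys. Rev. **137**, A1726 (1965); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 4302 (1970).

[3] R. Frésard and G. Kotliar, Phys. Rev. B **56**, 12909 (1997); J. Bünemann, F. Gebhard and W. Weber, arXiv:cond-mat/9704037.

[4] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[5] O. Gunnarsson, E. Koch and R. M. Martin, Phys. Rev. B **54**, R11026 (1996).

[6] S. Florens, A. Georges, G. Kotliar and O. Parcollet, Phys. Rev. B **66**, 205102 (2002).

[7] Y. Ōno, M. Potthoff and R. Bulla, Phys. Rev. B **67**, 035119 (2003).

[8] K. Inaba, A. Koga, S. Suga and N. Kawakami, arXiv:cond-mat/0506150; M. Potthoff, Eur. Phys. J. B **36**, 335 (2003).

[9] N. Blümer and E. V. Gorelik, Phys. Rev. B **87**, 085115 (2013).

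[10] S. Giuli, T.-H. Lee, Y.-X. Yao, G. Kotliar, A. E. Ruckenstein, O. Gingras and N. Lanatà, arXiv:2603.20559.

[11] A. Rüegg, S. D. Huber and M. Sigrist, arXiv:0912.3801; *Fluctuation corrections to the free energy of strongly correlated electron systems*, arXiv:2503.09696.

[12] R. A. Ferrell and B. Mirhashem, Phys. Rev. B **37**, 648 (1988).

[13] N. Read and D. M. Newns, J. Phys. C **16**, 3273 (1983); N. Read, J. Phys. C **18**, 2651 (1985); P. Coleman, Phys. Rev. B **35**, 5072 (1987).

[14] G. Moeller, Q. Si, G. Kotliar, M. Rozenberg and D. S. Fisher, Phys. Rev. Lett. **74**, 2082 (1995); G. Kotliar and H. Kajueter, Phys. Rev. B **54**, R14221 (1996).

[15] G. Kotliar, Eur. Phys. J. B **11**, 27 (1999).

[16] S. Florens and A. Georges, Phys. Rev. B **66**, 165111 (2002); **70**, 035114 (2004).

[17] R. Bulla, Phys. Rev. Lett. **83**, 136 (1999).
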